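\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[british]{babel}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\newcommand\FF{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\Aff{\mathbb{A}}

\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title[Cubic surfaces and the roots of a quartic]
{Cubic surfaces over finite fields and the roots of a quartic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{14G15 (primary), 14G05, 14J20 (secondary)}

\begin{abstract}
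Banwait, Fit\'e and Loughran determined, for each $q$, the integers $a$ for which some smooth cubic surface over $\FF_q$ has $1+aq+q^2$ points. We give a short and elementary proof of their theorem. To a quartic polynomial with $n$ roots in $\FF_q$ we attach an explicit cubic surface with $a=3+n$. This surface and three of its twists realise every value of $a$ that occurs, in every characteristic.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Serre's question}
Let $S$ be a smooth cubic surface over $\FF_q$, and write $a(S)$ for the trace of Frobenius on the geometric Picard group $\Pic \bar S\cong\ZZ^7$. By a theorem of Weil \cite[Thm.~27.1]{Man86},
\begin{equation}\label{eqn:Weil}
	\#S(\FF_q)=1+a(S)q+q^2.
\end{equation}
Frobenius acts through the Weyl group $W(\mathbf{E}_6)$, which forces $-2\leq a(S)\leq 7$ and $a(S)\neq 6$. The problem of deciding which of these nine values occur over a given field was raised by Serre \cite[\S2.3.3]{Ser12}. Our aim is to give a simpler proof of its solution, which is due to Banwait, Fit\'e and Loughran \cite[Thm.~1.1]{BFL19}.

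\begin{theorem}\label{thm:main}
Let $q$ be any prime power.
\begin{enumerate}
	\item Every integer $a$ with $-2\leq a\leq 5$ is the trace of a smooth cubic surface over $\FF_q$.
	\item The integer $7$ is the trace of a smooth cubic surface over $\FF_q$ if and only if $q\notin\{2,3,5\}$.
\end{enumerate}
\end{theorem}

Part (2) goes back to Hirschfeld \cite[Thm.~20.1.7]{Hir85}, and the traces $-2,5,7$ were treated by Swinnerton-Dyer \cite{SD10}. The proof in \cite{BFL19} uses a separate configuration of closed points in $\PP^2$ for each of the seven non-negative traces. For $-1$ it uses a conic bundle of Rybakov \cite{Ryb05}, built with class field theory and minimal models, and for $-2$ it quotes \cite{SD10}. The theorem also follows from two later and finer results. Trepalin \cite{Tre20} and Loughran--Trepalin \cite{LT20}, building on these constructions, found all the conjugacy classes of $W(\mathbf{E}_6)$ that occur over each field. Das \cite{Das20} counted the surfaces in each class, using the cohomology of the moduli space as computed by Bergvall and Gounelas \cite{BG23}.

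Here all the surfaces come from one equation. Let $H(t)=t^4-bt^2+ct+e$ be separable, with $c\neq0$ and with $n$ roots in $\FF_q$. We consider the cubic surface with affine equation
$$w(c-w)=xy(b-x-y)-ex.$$
A change of variables turns this into $uv=H(t)$, from which we read off both that the surface is smooth and that its trace is $3+n$. Replacing the two products in the equation by norm forms gives twists of trace $3-n$, $n-1$ and, if $e=0$, $n-3$. It then remains to write down quartics with $0,1,2$ and $4$ roots. The existence statements thus rest on \eqref{eqn:Weil} and elementary counting alone. To exclude the trace $7$ for $q=2,3,5$ we also use the classical configuration of the $27$ lines.

\subsection{Quartic del Pezzo surfaces}
Apart from the one of trace $-2$, our surfaces all contain a rational line. We therefore also recover \cite[Thm.~1.3(1)]{BFL19}, without appealing to \cite{Ryb05}.

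\begin{corollary}\label{cor:dp4}
Over any finite field, every integer $a$ with $-2\leq a\leq4$ is the trace of a del Pezzo surface of degree $4$.
\end{corollary}

\subsection{Related constructions}
Several of the ingredients have precedents. For $e=0$ our equation is a special Cayley--Salmon equation. Elsenhans and Jahnel \cite{EJ11} studied the Galois descent of such equations, and showed that an auxiliary cubic polynomial governs their smoothness and the Galois action on their lines. The way that $H$ enters for general $e$ is reminiscent of the simultaneous resolution of singularities of type $D_n$ \cite{KM92}.

Our quadratic twists are twists by the involution of an Eckardt point. Rybakov and Trepalin \cite[\S4]{RT17} used such twists, together with Honda--Tate theory, to construct minimal cubic surfaces, including one of trace $-2$ for odd $q$. Adding the point counts of a surface and its twist is the device that \cite{BFL19} applies to del Pezzo surfaces of degrees $1$ and $2$. Our count for the cubic twist is close to Moisio's comparison \cite{Moi08} of the elements of $\FF_{q^3}$ of given trace and norm with the points of a cubic curve.

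The non-existence argument in \S\ref{sec:seven} is the classical bound on the number of Eckardt points on a line (compare \cite[Ch.~20]{Hir85} and \cite[Lem.~9.4]{DD19}), and is included for completeness. Nor do we claim that the individual surfaces are new; in particular, we have not compared the one of trace $-2$ with that of \cite{SD10}. Our contribution is the uniform construction and its direct verification.

\section{Generalities}
Throughout, $k=\FF_q$.

\subsection{Characteristic polynomials}
Let $A$ be a product of finite extensions of $k$, of total degree $d$, and let $\sigma_1,\dots,\sigma_d\colon A\to\bar k$ be its $k$-algebra homomorphisms. An element $\xi\in A$ has characteristic polynomial $\prod_i(T-\sigma_i\xi)$, trace $\Tr\xi=\sum_i\sigma_i\xi$ and norm $\Nm\xi=\prod_i\sigma_i\xi$. The $\sigma_i$ are linear coordinates on $A\otimes_k\bar k$. In particular the trace is a non-zero linear form, so it takes each value $q^{d-1}$ times on $A$.

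For a monic $P\in k[T]$ of degree $d$, let $m_A(P)$ be the number of elements of $A$ with characteristic polynomial $P$, and let $r(P)$ be the number of distinct roots of $P$ in $k$.

\begin{lemma}\label{lem:charpoly}
Let $P\in k[T]$ be monic.
\begin{enumerate}
	\item If $\deg P=2$, then $m_{k^2}(P)+m_{\FF_{q^2}}(P)=2$.
	\item If $\deg P=3$, then $m_{k^3}(P)-m_{\FF_{q^3}}(P)=3(r(P)-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) the two numbers are $(2,0)$, $(1,1)$, $(0,2)$ for $r(P)=2,1,0$, respectively. In (2) they are $(6,0)$, $(3,0)$, $(0,3)$ for $r(P)=3,2,0$, respectively; for $r(P)=1$ they are $(1,1)$ if $P$ is a cube and $(0,0)$ otherwise.
\end{proof}

\subsection{Quartic polynomials}

\begin{definition}
A polynomial $H(t)=t^4-bt^2+ct+e\in k[t]$ is \emph{admissible} if it is separable and $c\neq0$.
\end{definition}

\begin{lemma}\label{lem:quartics}
Suppose that $n\in\{0,1,2\}$, or that $n=4$ and $q\notin\{2,3,5\}$. Then there is an admissible quartic with exactly $n$ roots in $k$. If $n>0$, it can be chosen with $e=0$.
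\end{lemma}
\begin{proof}
Each of $t^4-t$, $t^3-t$ and $t^2+t$ has two distinct zeros in $k$, so none of them is surjective as a map $k\to k$. Hence there are $\alpha,\beta,\gamma\in k$ such that $t^4-t+\alpha$, $t^3-t+\beta$ and $t^2+t+\gamma$ have no root in $k$. The last two are then irreducible. For $q\notin\{2,3,5\}$, choose also $\rho\in k\setminus\{0,1,-1,-2\}$ with $2\rho\neq-1$. This is possible for $q>5$ as at most five values are excluded, and for $q=4$ any $\rho\notin\FF_2$ will do. Take
$$\begin{array}{c|l}
	n & H(t)\\ \hline
	0 & t^4-t+\alpha\\
	1 & t(t^3-t+\beta)\\
	2 & t(t-1)(t^2+t+\gamma)\\
	4 & t(t-1)(t-\rho)(t+1+\rho)
\end{array}$$
In each case $H$ has $n$ roots in $k$ and no term in $t^3$. The last three are products of distinct irreducible factors, hence separable; as $0$ is a simple root, they have $e=0$ and $c\neq0$. The first has $c=-1$ and no linear factor. If it were inseparable it would therefore equal $(t^2+\lambda t+\mu)^2$ for some $\lambda,\mu\in k$, giving both $2\lambda=0$ and $2\lambda\mu=-1$, which is absurd.
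\end{proof}

\section{A family of cubic surfaces}
In this section we fix an admissible quartic $H(t)=t^4-bt^2+ct+e$ with exactly $n$ roots in $k$.

\subsection{Definition and basic properties}
Let $S_0\subset\PP^3$ be the surface
$$zw(cz-w)=xy(bz-x-y)-exz^2,$$
and let $U_0$ be its affine part $z=1$.

\begin{proposition}\label{prop:basic}
The cubic surface $S_0$ is smooth, and $\#U_0(k)=q^2+nq$.
\end{proposition}
\begin{proof}
Substituting $w=tx$ in the equation of $U_0$ and dividing by $x$, we obtain the surface
$$V\colon\quad t(c-tx)=y(b-x-y)-e\qquad\subset\Aff^3.$$
Thus $U_0$ and $V$ are isomorphic where $x\neq0$. Put $u=t^2-y$ and $v=t^2-(b-x-y)$. Then $(t,u,v)$ is another system of coordinates on $\Aff^3$, and
$$uv-H(t)=xt^2-ct+y(b-x-y)-e.$$
So $V$ is the surface
$$uv=H(t).$$
It is smooth because $H$ is separable. It has $q(q-1)$ rational points with $u\neq0$, and $nq$ with $u=0$.

As $c\neq0$, the curve $x=0$ on $V$, given by $ct=y(b-y)-e$, has $q$ rational points. The curve $x=0$ on $U_0$, given by $w(c-w)=0$, has $2q$. Hence
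$$\#U_0(k)=q(q-1)+nq-q+2q=q^2+nq.$$

It remains to check smoothness where $xz=0$. At a point with $x=0$ and $z=1$ we have $w\in\{0,c\}$, so the derivative of the equation with respect to $w$ is $c-2w=\pm c\neq0$. The plane section $z=0$ is the curve $xy(x+y)=0$. It is smooth, and hence so is $S_0$, at all its points except $(x:y:z:w)=(0:0:0:1)$. At that point the derivative with respect to $z$ is $-1$.
\end{proof}

\subsection{Twists}
Let $(A,B)$ be one of the four pairs of $k$-algebras in the following table. The last two columns will be justified below.
$$\begin{array}{c|c|c|c|c}
	 & A & B & \nu_i & a(S_i)\\ \hline
	S_0 & k\times k^2 & k^2 & 3 & 3+n\\
	S_1 & k\times\FF_{q^2} & k^2 & 1 & 3-n\\
	S_2 & k\times\FF_{q^2} & \FF_{q^2} & 1 & n-1\\
	S_3 & \FF_{q^3} & k^2 & 0 & n-3
\end{array}$$
In the projective space $\PP^5$ of triples $(\xi,\eta,z)\in A\times B\times k$, define the corresponding surface $S_i$ by
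\begin{equation}\label{eqn:twist}
	\Tr\xi=bz,\qquad \Tr\eta=cz,\qquad z\Nm\eta=\Nm\xi-exz^2,
\end{equation}
where $x=\sigma_1\xi$ is the component of $\xi$ in the first factor $k$ of $A$. We define $S_3$ only when $e=0$, in which case the term involving $x$ is absent. Let $U_i\subset S_i$ be the affine part $z=1$.

The two linear equations cut out a $\PP^3$ over $k$. For the first pair, writing $\xi=(x,y,bz-x-y)$ and $\eta=(w,cz-w)$ recovers the surface $S_0$ of Proposition~\ref{prop:basic}. Over $\bar k$, in the coordinates given by the homomorphisms of $A$ and $B$ to $\bar k$, the equations \eqref{eqn:twist} are the same for all four pairs. So every $S_i$ is a smooth cubic surface.

\begin{proposition}\label{prop:traces}
The trace $a(S_i)$ is as given in the table. For $i=0,1,2$, the surface $S_i$ contains a line defined over $k$.
\end{proposition}
\begin{proof}
The plane section $z=0$ consists of the three lines $\sigma_j\xi=0$, which meet in the rational point $\xi=0$. Frobenius permutes these lines as it permutes the $\sigma_j$, so exactly $\nu_i$ of them are defined over $k$. A rational point on one of the other lines also lies on its conjugate, hence is the common point. The section therefore has $1+\nu_iq$ rational points, and \eqref{eqn:Weil} gives
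\begin{equation}\label{eqn:affine}
	\#U_i(k)=q^2+(a(S_i)-\nu_i)q.
\end{equation}
We now compare the numbers $\#U_i(k)$ in pairs.

\smallskip\noindent\emph{$U_0$ and $U_1$.} Write $\xi=(x,\zeta)$, with $\zeta$ in $k^2$ or $\FF_{q^2}$ respectively, and $\eta=(w,c-w)$. The equations are
$$\Tr\zeta=b-x,\qquad w(c-w)=x(\Nm\zeta-e).$$
For each of the $q(q-1)$ pairs $(x,w)$ with $x\neq0$, they prescribe the characteristic polynomial of $\zeta$. By Lemma~\ref{lem:charpoly}(1), such a pair contributes two points to the two surfaces together. Each surface has $2q$ points with $x=0$. Hence
\begin{equation}\label{eqn:01}
	\#U_0(k)+\#U_1(k)=2q(q-1)+4q=2q^2+2q.
\end{equation}

\smallskip\noindent\emph{$U_1$ and $U_2$.} For each of the $q^2$ elements $\xi\in k\times\FF_{q^2}$ of trace $b$, the equations prescribe the characteristic polynomial of $\eta$. Lemma~\ref{lem:charpoly}(1) gives
\begin{equation}\label{eqn:12}
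	\#U_1(k)+\#U_2(k)=2q^2.
\end{equation}

\smallskip\noindent\emph{$U_0$ and $U_3$, for $e=0$.} With $\eta=(w,c-w)$, the equations say that the characteristic polynomial of $\xi$ is
$$P_{s,w}(T)=T^3-bT^2+sT-w(c-w)$$
for some $s\in k$. A non-zero element of $k$ is a root of $P_{s,w}$ for $q$ pairs $(s,w)$, one for each $w$, whereas $0$ is a root for $2q$ pairs. So $\sum_{s,w}r(P_{s,w})=q^2+q$, and Lemma~\ref{lem:charpoly}(2) gives
\begin{equation}\label{eqn:03}
	\#U_0(k)-\#U_3(k)=3\sum_{s,w\in k}\big(r(P_{s,w})-1\big)=3q.
\end{equation}

\smallskip
By Proposition~\ref{prop:basic} and \eqref{eqn:01}--\eqref{eqn:03}, the number $(\#U_i(k)-q^2)/q$ equals $n$, $2-n$, $n-2$, $n-3$ for $i=0,1,2,3$, respectively. Adding $\nu_i$, as in \eqref{eqn:affine}, yields the stated traces.
\end{proof}

\section{Cubic surfaces and quartic del Pezzo surfaces of given trace}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:seven}
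We apply Proposition~\ref{prop:traces} to the quartics of Lemma~\ref{lem:quartics} as follows, taking $e=0$ when $n>0$.
$$\begin{array}{c|ccccccccc}
	a & -2 & -1 & 0 & 1 & 2 & 3 & 4 & 5 & 7\\ \hline
	\text{Surface} & S_3 & S_2 & S_2 & S_1 & S_1 & S_0 & S_0 & S_0 & S_0\\
	n & 1 & 0 & 1 & 2 & 1 & 0 & 1 & 2 & 4
\end{array}$$
This proves (1), and the existence statement in (2).

Conversely, let $S$ be a smooth cubic surface over $k$ with $a(S)=7$. Frobenius acts on $\Pic\bar S\cong\ZZ^7$ with finite order and trace $7$, hence trivially. A line on $\bar S$ has negative self-intersection, so it is the only curve in its class. Thus all $27$ lines are defined over $k$.

Fix one of them, $L$. We use the classical fact that there are five planes through $L$ which each cut $\bar S$ in three distinct lines (see \cite[Ch.~IV]{Man86} or \cite[\S V.4]{Har77}). Choose coordinates in which $L$ is $x_0=x_1=0$, so that $S$ is $x_0Q_0+x_1Q_1=0$ for some quadratic forms $Q_0,Q_1$. These have no common zero on $L$, since $S$ is smooth. Hence
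$$\varphi=(-Q_1:Q_0)\colon L\to\PP^1$$
is a morphism of degree $2$. The plane $(x_0:x_1)=(\lambda:\mu)$ cuts $S$ in $L$ and the conic $\lambda Q_0+\mu Q_1=0$, and this conic meets $L$ in the fibre of $\varphi$ over $(\lambda:\mu)$.

For the five planes above, the conic is a pair of lines defined over $k$. So five distinct fibres of $\varphi$ consist of rational points, and $q+1=\#L(k)\geq5$. If $q$ is odd, then $\varphi$ has only two branch points, so at least three of these five fibres contain two points, and $q+1\geq8$. This excludes $q=2,3,5$, and completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Proof of Corollary \ref{cor:dp4}}
For $-2\leq a\leq4$, the cubic surface of trace $a+1$ used above is one of $S_0,S_1,S_2$, so it contains a line defined over $k$ by Proposition~\ref{prop:traces}. Contracting this line gives a del Pezzo surface of degree $4$, and removes a Frobenius-invariant summand $\ZZ$ from the geometric Picard group. The resulting surface has trace $a$. \qed

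\end{document}
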